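\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbf F}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zp}{\Z_p}
\newcommand{\Ki}{K_\infty}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\rhob}{\bar\rho_f}
\newcommand{\Hun}{H^1_{\mathrm{un}}}
\newcommand{\Hfl}{H^1_{\mathrm{fl}}}
\newcommand{\sel}{\mathrm{Sel}}
\newcommand{\Sel}{\mathfrak{Sel}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\DeclareMathOperator{\Frob}{Frob}
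\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Anticyclotomic $\mu$-invariants by descent modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Consider a semistable elliptic curve over $\Q$ of conductor $N$, a prime
$p\geq5$ not dividing $N$, and an imaginary quadratic field $K$ in which no
prime factor of $Np$ ramifies. Separating the split prime factors of $N$ from
the inert ones gives a factorization $N=N^+N^-$, and we suppose that the
number of inert ones is odd. Over the anticyclotomic $\Zp$-extension $\Ki$ of
$K$ the curve has two natural Selmer groups. Away from $p$, classes in the
minimal Selmer group $\sel$ are locally trivial, whereas classes in
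Greenberg's Selmer group $\Sel$ need only be unramified. At a supersingular
prime each of the two comes in a plus and a minus version.

Pollack and Weston \cite{PW} determined the $\mu$-invariants of these groups.
Their result applies to any weight two newform $f$ on $\Gamma_0(N)$ whose
residual representation $\rhob$ meets the following requirement.

\begin{quote}
{\it Hypothesis} CR.
\begin{enumerate}
\item The image of $\rhob$ contains a conjugate of $\GL_2(\F_p)$.
\item Each prime $q\mid N^-$ with $q^2\equiv1\pmod p$ is ramified in $\rhob$.
\end{enumerate}
\end{quote}

\noindent
(Condition (1) follows from the surjectivity assumed in \cite{PW}.) For
$q\mid N$, the Tamagawa exponent $t_f(q)$ is the largest $t$ for which the
Galois representation of $f$ is unramified at $q$ modulo the $t$-th power of a
uniformizer. The purpose of this paper is to give a short proof of
\cite[Theorem 1.1]{PW}.

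\begin{theorem}[Pollack--Weston]\label{thm:main}
Under hypothesis {\rm CR}, the Selmer groups below are cotorsion over the
Iwasawa algebra and have the following $\mu$-invariants.
\begin{enumerate}
\item When $f$ is ordinary at $p$,
$$\mu\bigl(\sel(\Ki,f)\bigr)=0,\qquad
\mu\bigl(\Sel(\Ki,f)\bigr)=\sum_{q\mid N^-}t_f(q).$$
\item When $a_p=0$ and $p$ splits in $K$ into two primes that are totally
ramified in $\Ki$,
$$\mu\bigl(\sel^\pm(\Ki,f)\bigr)=0,\qquad
\mu\bigl(\Sel^\pm(\Ki,f)\bigr)=\sum_{q\mid N^-}t_f(q).$$
\end{enumerate}
\end{theorem}

The earlier proofs known to us first show that the characteristic ideal of the
Selmer group divides a $p$-adic $L$-function, and then use Vatsal's work
\cite{Vmu} on the analytic $\mu$-invariant. The divisibility comes from the
Euler system of Bertolini and Darmon \cite{BD}, which Darmon and Iovita
\cite{DI} adapted to supersingular primes. As carried out in \cite{PW}, it
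requires a multiplicity one theorem, level raising modulo all powers of $p$,
Ihara's lemma for Shimura curves, two explicit reciprocity laws, the freeness
of auxiliary Selmer groups, and an induction over pairs of auxiliary primes.
The freeness needs a further argument, supplied in \cite{KPW}, when $\rhob$ is
unramified at a prime dividing $N^+$. Howard \cite{Howard} axiomatized the
induction, and \cite{CH,BBL,BLV} extend the method in several directions.

We bypass the divisibility and prove directly that the Selmer group is finite
modulo $p$. Let $k$ be the residue field of the coefficients, $\varpi$ a
uniformizer, and $K_n$ the $n$-th layer of $\Ki$, so that
$k[\Gal(K_n/K)]=k[X]/X^{p^n}$. This ring contains a theta element $\theta_n$
and acts on a Selmer group $S_n$ of $\rhob$ over $K_n$, defined at $p$ by flat
cohomology. We prove three statements.
\begin{enumerate}
\item[(a)] For large $n$, the element $\theta_n$ is not divisible by
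$X^{p^n-p^{n-1}}$.
\item[(b)] Up to a bounded error, $S_n$ contains the classes of $\sel[\varpi]$
killed by $X^{j_n}$, where $j_n-(p^n-p^{n-1})\to\infty$. (In the supersingular
case the sign dictates the parity of $n$.)
\item[(c)] The element $X\theta_n$ annihilates $S_n$.
\end{enumerate}
Comparing exponents at one large layer shows that $\sel[\varpi]$ is finite.
The formula for $\mu(\Sel)$ then follows from a count of local conditions.

Statements (a) and (c) do not depend on the reduction type at $p$, so no
$p$-adic $L$-function or norm-compatible family of global classes has to be
built. Of the ingredients listed above only the first reciprocity law remains.
We need it only modulo $\varpi$, and we prove it in a form that uses neither
multiplicity one nor a level raising theorem. Since bounded errors are harmless
in (b), anomalous primes and the primes dividing $N^+$ need no special
treatment. Two deep inputs are shared with the earlier proofs: the
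equidistribution of Gross points and the \v Cerednik--Drinfeld uniformization.
Our argument does not recover the divisibility itself.

Several of the ideas are borrowed. Statement (a) and the method of its proof
are essentially Vatsal's \cite{Vmu}; see also \cite{CHan}. Admissible primes,
the cohomology classes attached to them, and the first reciprocity law are due
to Bertolini and Darmon, and the proof of (c) is modeled on the base case of
their induction. The closest argument that we know is that of Longo and Vigni
\cite{LV}, who combine that law modulo $p$ with flat cohomology to prove
vanishing results over ring class fields of degree prime to $p$. Nekov\'a\v r
\cite{Nek} avoids multiplicity one in a related setting. Under the Heegner
hypothesis, Matar \cite{Matar}, following Bertolini \cite{Ber}, studies
$\mu$-invariants by working modulo $p$ along the tower. Our lower bound for
$\mu(\Sel)$ is in the spirit of Iwasawa's examples \cite{Iw} of positive
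$\mu$-invariants.

Sections \ref{sec:theta}, \ref{sec:selmer} and \ref{sec:ann} establish (a), (b)
and (c) respectively. Section \ref{sec:mu} deduces Theorem \ref{thm:main}.

\section*{Notation}

We keep $p$, $K$, $f$ and the squarefree level $N=N^+N^-$ as above, and assume
CR throughout. The discriminant of $K$ is $D$ and the Hecke eigenvalues of $f$
are $a_r$. Through a fixed embedding they generate a finite extension $F$ of
$\Qp$, with integers $\cO$, uniformizer $\varpi$ and residue field $k$. Let
$V_f$ be the Galois representation of $f$, with cyclotomic determinant, let $A$
be its quotient by a stable lattice, and put $W=A[\varpi]$. The determinant
gives a perfect alternating pairing $W\times W\to k\otimes\mu_p$, and hence
$k$-valued pairings $\langle\ ,\ \rangle$ on the local cohomology of $W$.

Fix a topological generator $\gamma$ of $\Gamma=\Gal(\Ki/K)$ and put
$X=\gamma-1$, $\Lambda=\cO[[X]]$, $\Gamma_n=\Gamma^{p^n}$ and
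$G_n=\Gamma/\Gamma_n=\Gal(K_n/K)$. The $\mu$-invariant of a discrete module is
that of its Pontryagin dual, with $\mu(\Lambda/\varpi)=1$. By class field
theory, a prime other than $p$ that does not split in $K$ splits completely in
$\Ki/K$, and the remaining primes are finitely decomposed.

The fields $K$ and $\Q(W)$ ramify at disjoint sets of primes, so they are
linearly disjoint. Thus $W$ has no invariants over $K$, and so none over the
pro-$p$ extension $\Ki$. We may therefore identify
\begin{equation}\label{eq:descent}
H^1(K_n,A[\varpi^a])=H^1(\Ki,A)[\varpi^a]^{\Gamma_n}.
\end{equation}

\section{Theta elements modulo $p$}\label{sec:theta}

\subsection{Definition}

Let $B$ be the definite quaternion algebra over $\Q$ of discriminant $N^-$,
with reduced norm $\nr$. Embed $K$ in $B$, choose an Eichler order
$R\supset\cO_K$ of level $N^+$, and put $U=\hat R^\times$. The
Jacquet--Langlands correspondence attaches to $f$ an $\cO$-valued eigenfunction
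on $B^\times\backslash\hat B^\times/U$, which we scale to be nonzero modulo
$\varpi$. Its reduction
$$\phi:B^\times\backslash\hat B^\times/U\longrightarrow k$$
satisfies $T_r\phi=a_r\phi$ for $r\nmid N$. It is not constant, for otherwise
$a_r\equiv r+1$ for all such $r$ and $\rhob$ would be reducible.

The union of the ring class fields of $p$-power conductor has Galois group
$$\cG=\hat K^\times\Big/K^\times\hat\Q^\times\prod_{r\neq p}\cO_{K,r}^\times$$
over $K$. Its torsion subgroup $\Delta$ is finite, and $\cG/\Delta=\Gamma$. For
$m\geq1$, the subgroup fixing the field of conductor $p^m$ is a copy of $\Zp$
generated by $1+p^m\sqrt D\in K_p^\times$, and each of these subgroups has
index $p$ in its predecessor. So for each large $n$ there is a unique
$m=m(n)\geq2$ for which this subgroup maps onto $\Gamma_n$. We write $H_n$ for
the ring class field of conductor $p^{m(n)}$; then $\Gal(H_n/K_n)=\Delta$.

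Identify $R_p$ with $M_2(\Zp)$ so that $\sqrt D=\smat01D0$, and let
$x_n=\smat{p^m}001\in B_p^\times$. The order $K\cap x_n\hat Rx_n^{-1}$ has
conductor $p^m$. Hence for $t\in\hat K^\times$ the value $\phi(tx_n)$ depends
only on the image of $t$ in $\Gal(H_n/K)$, and we can define
$$\theta_n=\sum_{t\in\Gal(H_n/K)}\phi(tx_n)\cdot t|_{K_n}
=\sum_{\sigma\in G_n}\theta_n(\sigma)\,\sigma\ \in\ k[G_n]=k[X]/X^{p^n}.$$

\subsection{Non-vanishing}

\begin{proposition}[Vatsal]\label{prop:theta}
For large $n$, the element $\theta_n$ is not divisible by $X^{p^n-p^{n-1}}$.
\end{proposition}

As we need this with no condition on $a_p$, we derive it from the following
special case of \cite[Corollary 2.10]{CV}.

\begin{theorem}[Cornut--Vatsal]\label{thm:cv}
Let $U'\subset\hat B^\times$ be a compact open subgroup with
$\nr(U')=\hat\Z^\times$. Let $\tau_1,\dots,\tau_d\in\hat K^\times$ be such that
no quotient $\tau_i/\tau_j$ with $i\neq j$ has its $p$-component in
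$K^\times\Qp^\times$. Then for all $x\in B_p^\times$ outside finitely many
classes in $K^\times\backslash\hat B^\times/U'$, the map
$$\hat K^\times\longrightarrow(B^\times\backslash\hat B^\times/U')^d,\qquad
t\longmapsto(\tau_1tx,\dots,\tau_dtx)$$
is surjective.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:theta}]
Since $X^{p^{n-1}}=\gamma^{p^{n-1}}-1$ in $k[G_n]$, we must show that
$\theta_n$ is not fixed by $\Gal(K_n/K_{n-1})$. This group is generated by
$u=1+p^{m-1}\sqrt D\in K_p^\times$, and
\begin{equation}\label{eq:u}
x_n^{-1}ux_n=\begin{pmatrix}1&1/p\\p^{2m-1}D&1\end{pmatrix}\in h_pU,
\quad\text{where }h_p=\begin{pmatrix}1&1/p\\0&1\end{pmatrix}\in B_p^\times.
\end{equation}

Because $K^\times\cap\Qp^\times=\Q^\times$, the ideles with trivial
$p$-component map onto a subgroup of $\cG$ isomorphic to
$\bigoplus_{r\neq p}K_r^\times/\Q_r^\times\cO_{K,r}^\times$. The torsion
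$\Delta_1$ of this subgroup is an $\F_2$-vector space, with a basis consisting
of one uniformizer $h_r\in K_r^\times$ for each $r\mid D$. It follows that
ideles $\tau_1,\dots,\tau_d$ representing $\Delta/\Delta_1$ satisfy the
hypothesis of Theorem \ref{thm:cv}. Let $\hat B^\times$ act on functions on
$B^\times\backslash\hat B^\times$ by right translation, and put
$$\psi=(h_p-1)\prod_{r\mid D}(h_r+1)\,\phi.$$
This function is independent of $n$. It is invariant under
$U'=U\cap hUh^{-1}$, where $h=\prod_{r\mid pD}h_r$, and
$\nr(U')=\hat\Z^\times$ because $U'$ comes from an Eichler order. By
\eqref{eq:u},
\begin{equation}\label{eq:diff}
\theta_n(tu)-\theta_n(t)=\sum_{i=1}^d\psi(\tau_itx_n)
\qquad(t\in\hat K^\times).
\end{equation}

We check that $\psi$ is not constant by applying the operators $h_r\pm1$ one at
a time. Suppose that $r\mid pD$, that $\psi'$ is invariant under $U'$ and
$R_r^\times=\GL_2(\Z_r)$, and that $(h_r\pm1)\psi'$ is constant. Then $\psi'$
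is invariant under both $\SL_2(\Z_r)$ and $h_r\SL_2(\Z_r)h_r^{-1}$. These are
maximal subgroups of $\SL_2(\Q_r)$, and they are distinct because
$h_r\notin\Q_r^\times\GL_2(\Z_r)$. So $\psi'$ is invariant under
$\SL_2(\Q_r)$. Strong approximation gives
$\hat B^\times=B^\times\SL_2(\Q_r)U'$, and thus $\psi'$ is constant. As $\phi$
is not constant, neither is $\psi$.

The $x_n$ have different conductors, so they lie in different classes of
$K^\times\backslash\hat B^\times/U'$. For large $n$, Theorem \ref{thm:cv}
therefore lets us change the first term on the right of \eqref{eq:diff} while
keeping the others fixed. Hence \eqref{eq:diff} is nonzero for some $t$.
\end{proof}

\section{Selmer groups}\label{sec:selmer}

\subsection{Selmer groups over $\Ki$}

For each place $w\mid p$ of $\Ki$ we specify below a subgroup
$\cL_w\subset H^1(K_{\infty,w},A)$. Then $\Sel$ consists of the classes in
$H^1(\Ki,A)$ that lie in $\cL_w$ for all $w\mid p$ and are unramified at all
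$w\nmid p$, and $\sel\subset\Sel$ consists of those that are trivial at all
$w\nmid p$. We use these symbols in both cases of Theorem \ref{thm:main}. In
the second case we fix the sign, and consider only layers $n$ with
$(-1)^n=\pm1$ accordingly. In both cases we put
$$j_n=1+\sum_{\substack{1\leq i\leq n\\ i\equiv n\ (2)}}(p^i-p^{i-1}).$$
Note that $j_n\leq p^n$ and that $j_n-(p^n-p^{n-1})\to\infty$.

In the ordinary case there is an exact sequence $0\to A'\to A\to A''\to0$ of
divisible $G_{\Qp}$-modules, with $A''$ unramified of corank one. Following
Greenberg, $\cL_w$ is the kernel of
$H^1(K_{\infty,w},A)\to H^1(I_{\infty,w},A'')$, where $I_{\infty,w}$ is the
inertia group.

In the supersingular case put $L_i=K_{i,w}$, so that $L_0=\Qp$, and choose an
elliptic curve $E/\Qp$ with good supersingular reduction. As $a_p=0$, the
crystalline representations $V_f$ and $V_pE\otimes F$ of $G_{\Qp}$ have
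isomorphic filtered Frobenius modules. As $E[p]$ is absolutely irreducible,
there results a $G_{\Qp}$-isomorphism $A\cong E[p^\infty]\otimes\cO$, unique up
to a unit. Following \cite{Kob,IP}, let
$$\hat E^\pm(L_n)=\bigl\{P\in\hat E(L_n):
\mathrm{Tr}_{L_n/L_i}P\in\hat E(L_{i-1})
\text{ for }1\leq i\leq n,\ i\not\equiv n\ (2)\bigr\},$$
and let $\cL_w$ be the union of the Kummer images of the groups
$\hat E^\pm(L_n)\otimes F/\cO$.

\begin{lemma}\label{lem:ss}
In the supersingular case, $\cL_w^\vee\cong\Lambda$ and
$\cL_w[\varpi,X^{j_n}]=\hat E^\pm(L_n)\otimes k$.
\end{lemma}

\begin{proof}
The group $E(L_\infty)$ has no $p$-torsion, and $\hat E(L_n)\otimes\Qp$ is the
regular representation of $G_n$. Thus $\hat E^\pm(L_n)$ is a saturated
submodule of $\hat E(L_n)$ of rank $j_n$. The spaces
$M_n=\hat E^\pm(L_n)\otimes k$ therefore inject into $H^1(L_\infty,A)$, and
their increasing union is $\cL_w[\varpi]$.

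By \cite[Theorem 4.5]{IP} there are points $d_i\in\hat E(L_i)$ such that $d_0$
generates $\hat E(\Qp)$, the trace of $d_1$ to $L_0$ is a unit multiple of
$d_0$, and $\mathrm{Tr}_{L_i/L_{i-1}}d_i=-d_{i-2}$ for $i\geq2$. In particular
$d_n\in\hat E^\pm(L_n)$. Modulo $p$, the trace from $L_i$ to $L_{i-1}$ is
$X^{p^i-p^{i-1}}$, so in $M_n$ the element $X^{j_n-1}d_n$ is a unit multiple of
$d_0\neq0$. Hence $M_n\cong k[X]/X^{j_n}$ and
$\cL_w[\varpi]\cong k((X))/k[[X]]$. This gives the second assertion, and also
the first because $\cL_w$ is divisible.
\end{proof}

Now let $q\mid N^-$. Then $K_q$ is the unramified quadratic extension of
$\Q_q$. Since $q$ divides $N$ exactly once, $A$ is ramified at $q$ and there is
an exact sequence of $G_{K_q}$-modules
$$0\longrightarrow(F/\cO)(1)\longrightarrow A\longrightarrow F/\cO
\longrightarrow0.$$
Let $W_q\subset W$ be the $\varpi$-torsion of the first term. The first part of
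the next lemma repeats a computation from \cite[\S3]{PW}. The second is our
only use of CR(2).

\begin{lemma}\label{lem:q}
Let $q\mid N^-$.
\begin{enumerate}
\item $H^0(K_q,A)$ is finite and $\Hun(K_q,A)\cong\cO/\varpi^{t_f(q)}$.
\item Every vector of $W$ on which $G_{K_q}$ acts by the cyclotomic character
lies in $W_q$.
\item The kernel of $H^1(K_q,W)\to H^1(K_q,A)$ lies in the image of
$H^1(K_q,W_q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inertia acts through homomorphisms $F/\cO\to(F/\cO)(1)$ whose common kernel has
length $t_f(q)$. So $A^{I_q}$ is an extension of the trivial module
$\cO/\varpi^{t_f(q)}$ by $(F/\cO)(1)$. On the latter, $\Frob-1=q^2-1$ is
surjective with finite kernel, which gives (1). If (2) failed, $G_{K_q}$ would
act on all of $W$ by the cyclotomic character. Then $W$ would be unramified at
$q$ and $q^2\equiv1\pmod p$, contrary to CR. Part (3) holds because
$H^1(K_q,W/W_q)\to H^1(K_q,F/\cO)$ is injective, both actions being trivial.
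\end{proof}

\subsection{Flat Selmer groups}

By Raynaud \cite[Corollaire 3.3.6]{Ray}, the generic fiber functor is fully
faithful on finite flat commutative group schemes over $\Zp$ of $p$-power
order. If $M$ is the generic fiber of such a group scheme and $L/\Qp$ is
finite, let $\Hfl(L,M)\subset H^1(L,M)$ be the image of its flat cohomology
over $\cO_L$. This subgroup is functorial for $G_{\Qp}$-homomorphisms, however
ramified $L$ may be. If $J$ is an abelian variety over $\Qp$ with good
reduction, the Kummer sequence of its N\'eron model shows that $J(L)$ maps into
$\Hfl(L,J[p])$. The definition applies to $W$, which is a subquotient of
$J_0(N)[p^\infty]$.

\begin{definition}
Let $S_n\subset H^1(K_n,W)$ be the $k[G_n]$-module of classes that lie, at each
finite place $w$ of $K_n$, in
$$\cF_w=\begin{cases}
\Hfl(K_{n,w},W)&\text{if }w\mid p,\\
\text{the image of }H^1(K_q,W_q)&\text{if }w\mid q\mid N^-,\\
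0&\text{if }w\mid N^+,\\
\Hun(K_{n,w},W)&\text{otherwise.}
\end{cases}$$
\end{definition}

Each $\cF_w$ is isotropic for the local pairing. At $q\mid N^-$ this is because
the line $W_q$ is isotropic. At $p$, Raynaud's theorem extends the pairing on
$W$ to its flat model, and $H^2_{\mathrm{fl}}(\cO_L,\mu_p)=0$. For unramified
classes it is standard.

Since $j_n\leq p^n$, we can use \eqref{eq:descent} to view
$\sel[\varpi,X^{j_n}]$ inside $H^1(K_n,W)$.

\begin{proposition}\label{prop:control}
There is an integer $c$, independent of $n$, such that
$$X^c\cdot\sel[\varpi,X^{j_n}]\subset S_n.$$
\end{proposition}

\begin{proof}
Put $M=\sel[\varpi,X^{j_n}]$. For a place $w$ of $K_n$ with completion $L$, we
show that the image of $M$ in $H^1(L,W)/\cF_w$ vanishes if $w\nmid pN^+$, and
has dimension at most $4$ if $w\mid pN^+$. The number of places of the second
kind is bounded. So the dimension of $M/(M\cap S_n)$ is at most some constant
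$c$, and the nilpotent operator $X$ satisfies $X^c=0$ on this quotient.

If $w\nmid Np$, then $\Ki/K_n$ is unramified at $w$ and inertia acts trivially
on $A$, so the classes in $M$ are unramified at $w$. If $w\mid N^-$, then $w$
splits completely in $\Ki$ and Lemma \ref{lem:q}(3) applies. If $w\mid N^+$,
then $\dim H^1(L,W)\leq4$ by the local Euler characteristic formula.

Let $w\mid p$. In the supersingular case, Lemma \ref{lem:ss} shows that $M$
maps into $\hat E^\pm(L)\otimes k\subset\cF_w$. In the ordinary case put
$W'=A'[\varpi]$ and $W''=A''[\varpi]$. Since inertia acts trivially on $A''$,
the image of $M$ in $H^1(L,W'')$ lies in $H^1(G_L/I_{\infty,w},W'')$. This
space has dimension at most $2$, because $G_L/I_{\infty,w}$ is a closed
subgroup of $\Zp\times\hat\Z$. So a subspace of codimension at most $2$ in $M$
maps into the image of $H^1(L,W')$. Now $W'=\mu_p\otimes Z$ for a $k$-line $Z$
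that becomes trivial over an unramified extension $L'/L$ of degree prime to
$p$. By Kummer theory,
$$H^1(L,W')=({L'}^\times\otimes Z)^{\Gal(L'/L)},\qquad
\Hfl(L,W')=(\cO_{L'}^\times\otimes Z)^{\Gal(L'/L)}.$$
The second space has codimension at most $1$ in the first, and it maps into
$\cF_w$. Thus the image of $M$ in $H^1(L,W)/\cF_w$ has dimension at most $3$.
\end{proof}

\section{Annihilators}\label{sec:ann}

\subsection{Statement}

Fix $n$ large enough for $\theta_n$ to be defined. In this section we prove the
following result, in which $a_p$ plays no role.

\begin{theorem}\label{thm:ann}
The element $X\theta_n$ annihilates $S_n$.
\end{theorem}

\subsection{Preparations}

As in \cite{BD}, a prime $\ell\nmid Np$ is {\it admissible} if it is inert in
$K$, if $\ell^2\not\equiv1\pmod p$, and if
$a_\ell\equiv\epsilon(\ell+1)\pmod\varpi$ for a sign $\epsilon$. Such a prime
splits completely in $H_n/K$, and the Frobenius of $K_\ell$ has the distinct
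eigenvalues $\ell^2$ and $1$ on $W$. The next lemma is a form of
\cite[Theorem 3.2]{BD}.

\begin{lemma}\label{lem:cheb}
A nonzero class in $H^1(K,W)$ has nonzero image in $H^1(K_\ell,W)$ for some
admissible $\ell$.
\end{lemma}

\begin{proof}
Let $\chi$ be the quadratic character of $K$. The decomposition
$$H^1(K,W)=H^1(\Q,W)\oplus H^1(\Q,W\otimes\chi)$$
is compatible with localization at inert primes. So it suffices to treat a
cocycle $s$ with nonzero class in $H^1(\Q,W_1)$, where $W_1$ is $W$ or
$W\otimes\chi$. Put $M=K(W)$. The group
$\Gal(M/\Q)=\mathrm{im}(\rhob)\times\Gal(K/\Q)$ has a central element acting on
$W_1$ as $-1$, so $H^1(M/\Q,W_1)=0$. Hence $s(G_M)$ is nonzero, and it spans
$W_1$ by irreducibility.

By CR(1) there is a $g\in G_\Q$ that is nontrivial on $K$ and has eigenvalues
$1$ and $2$ on $W_1$. Since $s(hg)=s(h)+s(g)$ for $h\in G_M$, we may arrange
that $s(g)\notin(g-1)W_1$. Choose $\ell\nmid Np$, unramified and with Frobenius
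$g$ in the finite extension of $M$ cut out by $s$. Then $s$ is not a coboundary
at $\ell$. Moreover $\ell$ is inert in $K$, and $\ell\equiv2$ and
$a_\ell\equiv\pm3$ modulo $\varpi$. As $p\geq5$, the prime $\ell$ is
admissible.
\end{proof}

Fix an admissible prime $\ell$ and a $K$-embedding
$\bar\Q\hookrightarrow\bar K_\ell$. Let $C/\Q$ be the Shimura curve of
discriminant $N^-\ell$ and level $N^+$, and let $J$ be its Jacobian. We use the
following standard facts. For the \v Cerednik--Drinfeld theorem, which
underlies (S2) and (S3), see \cite{BC} and \cite[\S5]{BD}; for (S4) see
\cite[\S5]{BDCD} and \cite[\S6]{BD}.

\smallskip
\noindent{\bf(S1)} The variety $J$ has good reduction outside $N\ell$. For
$r\nmid Np\ell$ we have $\Frob_r^2-T_r\Frob_r+r=0$ on $J[p]$.

\smallskip
\noindent{\bf(S2)} For $q\mid N^-\ell$, the variety $J$ has split toric
reduction over $K_q$. Thus there are lattices $Y_q$ and
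$Y_q'\subset Y_q\otimes K_q^\times$ such that
$J(L)=(Y_q\otimes L^\times)/Y_q'$ for every finite extension $L/K_q$,
compatibly with the Galois and Hecke actions. The component group is
$\Phi_q=Y_q/\ord_q(Y_q')$, and there is an exact sequence
\begin{equation}\label{eq:toric}
0\longrightarrow Y_q\otimes\mu_p\longrightarrow J[p]\longrightarrow
Y_q'/pY_q'\longrightarrow0.
\end{equation}

\smallskip
\noindent{\bf(S3)} Let $\cH$ be the $\ell$-adic upper half plane and $\cT$ the
tree of $B_\ell^\times=\GL_2(\Q_\ell)$. Let $B^\times_{\mathrm{ev}}$ be the
subgroup of $B^\times$ on which $\ord_\ell\circ\nr$ is even, and let a
superscript $\ell$ indicate that the $\ell$-component is omitted. Over
$K_\ell$, the curve $C$ is the rigid analytic quotient
$B^\times_{\mathrm{ev}}\backslash(\cH\times\hat B^{\ell,\times}/U^\ell)$, with
the operators $T_r$ for $r\nmid N\ell$ acting through the second factor. It has
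a semistable model with dual graph
$B^\times_{\mathrm{ev}}\backslash(\cT\times\hat B^{\ell,\times}/U^\ell)$. Write
$\nu(v)$ and $\nu(e)$ for the orders, modulo scalars, of the stabilizers of
lifts of a vertex $v$ and an edge $e$. These orders divide $12$, and the double
point corresponding to $e$ has local equation $xy=\ell^{\nu(e)}$. A point
$P=[z,b]$ with $z\in\cH(K_\ell)$ reduces to a smooth point of the component
$v(P)=[v(z),b]$, where $z\mapsto v(z)$ is the usual surjection from
$\cH(K_\ell)$ to the vertices of $\cT$.

\smallskip
\noindent{\bf(S4)} Let $z_0\in\cH(K_\ell)$ be a fixed point of $K^\times$. Then
$y_n=[z_0,x_n]$ is a Heegner point in $C(H_n)$, and $t\in\hat K^\times$ sends
it to $[z_0,t^\ell x_n]$. (The opposite convention for the reciprocity map
changes $\theta_n$ by an automorphism of $k[X]/X^{p^n}$. This does not alter
the ideal that it generates, which is all we use.)

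\subsection{Construction of cohomology classes}

The vertex set of the graph in (S3) is
$B^\times_{\mathrm{ev}}\backslash\hat B^\times/\Q_\ell^\times U$. On it we
define
$$\tilde\phi(b)=\epsilon^{\ord_\ell\nr(b_\ell)}\phi(b).$$
Since $\cO_K\subset R$, the vertex $v(z_0)$ is the one fixed by
$R_\ell^\times$. Since also $K_\ell^\times\subset\Q_\ell^\times R_\ell^\times$,
(S4) gives
\begin{equation}\label{eq:cm}
\tilde\phi\bigl(v(ty_n)\bigr)=\phi(tx_n)\qquad(t\in\Gal(H_n/K)).
\end{equation}

\begin{lemma}\label{lem:eta}
There is a homomorphism $\eta:\Phi_\ell\to k$ such that
$$\eta(P-P')=\tilde\phi(v(P))-\tilde\phi(v(P'))$$
for all points $P,P'$ as in {\rm(S3)}. It satisfies $\eta\circ T_r=a_r\eta$ for
$r\nmid N\ell$.
\end{lemma}

\begin{proof}
Resolving the double points replaces each edge $e$ by a chain of $\nu(e)$
edges. By Raynaud's description \cite[\S9.6]{Neron}, $\Phi_\ell$ is the group
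of degree zero divisors on the resulting graph modulo the image of its
Laplacian, and a divisor on $C$ specializes to its multidegree. So
$\Hom(\Phi_\ell,k)$ is the space of $k$-valued harmonic functions on this
graph, modulo constants.

A harmonic function is affine along each chain. As $\nu(e)$ is invertible in
$k$, giving such a function amounts to giving a function $\psi$ on the original
vertices such that, for each $v$,
$$\sum_{e=(v,v')}\frac{\nu(v)}{\nu(e)}\bigl(\psi(v')-\psi(v)\bigr)=0.$$
The edge $e$ has $\nu(v)/\nu(e)$ lifts at a given lift of $v$. So the condition
says that the sum of $\psi$ over the $\ell+1$ neighbors in the tree is
$(\ell+1)\psi(v)$. For $\psi=\tilde\phi$ this sum is
$\epsilon a_\ell\tilde\phi(v)$, and the condition holds because $\ell$ is
admissible. This defines $\eta$.

Since $T_r\phi=a_r\phi$, the homomorphism $\eta\circ T_r-a_r\eta$ kills every
difference $P-P'$. Its harmonic function is therefore constant on the original
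vertices, and hence constant.
\end{proof}

We also write $\eta$ for the induced maps on $Y_\ell$ and on $J(K_\ell)$.
Together with \eqref{eq:cm}, part (2) below is the first reciprocity law of
\cite{BD} modulo $\varpi$.

\begin{proposition}\label{prop:classes}
There is a $G_\Q$-homomorphism $\pi:J[p]\to W$ such that the composite $\kappa$
of the Kummer map of $J$ with $\pi$ has the following properties.
\begin{enumerate}
\item For each place $w\nmid N^+\ell$ of $K_n$ we have
$\kappa(J(K_{n,w}))\subset\cF_w$.
\item There is an isomorphism $\iota:\Hun(K_\ell,W)\to k$ such that
$$\langle\kappa(P),s\rangle=\eta(P)\,\iota(s)$$
for all $P\in J(K_\ell)$ and $s\in\Hun(K_\ell,W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Property (1) holds for every $\pi$. For $w\nmid N\ell$ it follows from good
reduction, using the functoriality of $\Hfl$ when $w\mid p$. For
$w\mid q\mid N^-$, (S2) shows that Kummer classes come from
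$H^1(K_q,Y_q\otimes\mu_p)$, and $\pi(Y_q\otimes\mu_p)\subset W_q$ by Lemma
\ref{lem:q}(2).

To construct $\pi$, let $Q$ be the largest quotient of $J[p]\otimes k$ on which
$T_r=a_r$ for all $r\nmid Np\ell$. By (S1) and Chebotarev's theorem, each
$g\in G_\Q$ is annihilated on $Q$ by the characteristic polynomial of
$\rhob(g)$. As $W$ is two-dimensional and absolutely irreducible, the theorem
of Boston, Lenstra and Ribet \cite{BLR} says that any such module is a direct
sum of copies of $W$. Write $Q=W\otimes_kZ$, with trivial action on $Z$. We
will not need to know the dimension of $Z$.

Choose a Frobenius element in $G_{K_\ell}$. It acts on the outer terms of
\eqref{eq:toric} for $q=\ell$ by the distinct scalars $\ell^2$ and $1$, so it
splits that sequence as a sequence of Hecke modules. Let $W_\ell$ be its
$\ell^2$-eigenspace in $W$, and fix an identification $W_\ell=k\otimes\mu_p$.
Its $\ell^2$-eigenspace $W_\ell\otimes_kZ$ in $Q$ is then the largest quotient
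of $Y_\ell\otimes\mu_p\otimes k$ on which $T_r=a_r$ for all $r\nmid Np\ell$. By
Lemma \ref{lem:eta}, the map $\eta\otimes1:Y_\ell\otimes\mu_p\to W_\ell$
induces a linear map $W_\ell\otimes_kZ\to W_\ell$. As $W_\ell$ is a line, this
map is $1\otimes\zeta$ for a linear form $\zeta$ on $Z$. Define $\pi$ to be the
composite
$$J[p]\longrightarrow Q=W\otimes_kZ\xrightarrow{\ 1\otimes\zeta\ }W.$$
It is $G_\Q$-equivariant and restricts to $\eta\otimes1$ on
$Y_\ell\otimes\mu_p$.

Lift $P\in J(K_\ell)$ to $\tilde P\in Y_\ell\otimes K_\ell^\times$. Then
$\kappa(P)$ is the element $(\eta\otimes1)(\tilde P)$ of
$k\otimes K_\ell^\times=H^1(K_\ell,W_\ell)$, whose valuation is $\eta(P)$. On
the other hand $W=W_\ell\oplus k$ as a $G_{K_\ell}$-module, and
$\Hun(K_\ell,W)$ is the line of unramified homomorphisms $G_{K_\ell}\to k$. By
local class field theory, such a homomorphism $s$ pairs with
$a\in K_\ell^\times$ to give $\ord_\ell(a)\,s(\Frob)$, up to a fixed element of
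$k^\times$. This proves (2).
\end{proof}

\subsection{Global reciprocity}

\begin{proof}[Proof of Theorem \ref{thm:ann}]
For an admissible prime $\ell$ consider the point
$$P=(\gamma^{-1}-1)\sum_{\tau\in\Delta}\tau y_n\in J(K_n).$$
By Lemma \ref{lem:eta} and \eqref{eq:cm} we have
$\eta(\sigma P)=\theta_n(\sigma\gamma^{-1})-\theta_n(\sigma)$ for
$\sigma\in G_n$. In other words,
$\sum_\sigma\eta(\sigma P)\,\sigma=X\theta_n$.

Let $s\in S_n$. The local pairings of $\kappa(P)$ with $s$ add up to zero. At
$w\mid N^+$ the pairing vanishes because $s$ is locally trivial. At
$w\nmid N^+\ell$ it vanishes because both classes lie in the isotropic space
$\cF_w$. The places above $\ell$ are the $p^n$ conjugates of the place $w_0$
given by our embedding. Proposition \ref{prop:classes}(2) now gives
$$0=\sum_{\sigma\in G_n}\langle\kappa(\sigma P),\sigma s\rangle_{w_0}
=\sum_{\sigma\in G_n}\eta(\sigma P)\,\iota\bigl((\sigma s)_{w_0}\bigr)
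=\iota\bigl((X\theta_ns)_{w_0}\bigr).$$
So the $G_n$-module $X\theta_nS_n$ localizes to zero at a place above each
admissible prime.

If this module were nonzero, it would contain a nonzero vector fixed by the
$p$-group $G_n$. By \eqref{eq:descent} that vector would come from $H^1(K,W)$.
Since $K_{n,w_0}=K_\ell$, this contradicts Lemma \ref{lem:cheb}.
\end{proof}

\section{The two $\mu$-invariants}\label{sec:mu}

The two theorems of this section together prove both parts of Theorem
\ref{thm:main}.

\begin{theorem}\label{thm:minimal}
The group $\sel[\varpi]$ is finite. Consequently $\sel$ is
$\Lambda$-cotorsion and $\mu(\sel)=0$.
\end{theorem}

\begin{proof}
For large $n$, Proposition \ref{prop:theta} shows that $X\theta_n$ divides
$X^{p^n-p^{n-1}}$. By Theorem \ref{thm:ann} and Proposition
\ref{prop:control}, it follows that
$$X^{c+p^n-p^{n-1}}\cdot\sel[\varpi,X^{j_n}]=0.$$
Take $n$ so large that also $c+p^n-p^{n-1}<j_n$. Then $X^{j_n}$ and
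$X^{j_n-1}$ have the same kernel on $\sel[\varpi]$. Every element of
$\sel[\varpi]$ is killed by some power of $X$, so
$\sel[\varpi]=\sel[\varpi,X^{j_n}]$. This group consists of classes in
$H^1(K_n,W)$ unramified outside $Np$, and is therefore finite. By Nakayama's
lemma, $\sel^\vee$ is finitely generated over $\cO$.
\end{proof}

\begin{theorem}
The module $\Sel$ is $\Lambda$-cotorsion and
$\mu(\Sel)=\sum_{q\mid N^-}t_f(q)$.
\end{theorem}

\begin{proof}
Put $t=\sum_{q\mid N^-}t_f(q)$. We first note that $\Hun(K_{\infty,w},A)=0$ for
$w\nmid pN^-$. If $w$ lies over a split prime, the absolute Galois group of its
residue field has order prime to $p$. Otherwise $K_{\infty,w}$ is a completion
of $K$ at which $A$ is unramified, and $\Frob-1$ is surjective on $A$ by the
Weil bound. Thus $\Sel/\sel$ embeds in the sum, over $q\mid N^-$, of the
modules of continuous functions $\Gamma\to\Hun(K_q,A)$. By Lemma
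\ref{lem:q}(1), the dual of this sum is $\bigoplus_q\Lambda/\varpi^{t_f(q)}$.
Theorem \ref{thm:minimal} now shows that $\Sel$ is cotorsion and that
$\mu(\Sel)\leq t$.

For the reverse inequality fix $a>t$ and put $M=A[\varpi^a]$. This module is
its own Cartier dual and has no invariants over $K_n$. Suppose that submodules
$\cM_w\subset H^1(K_{n,w},M)$ are given, equal to the unramified ones for
almost all $w$. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} says that the
length of the resulting Selmer group $H^1_{\cM}(K_n,M)$, minus that of the dual
Selmer group, is
$$\sum_w e_w,\qquad\text{where }e_w=\len\cM_w-\len H^0(K_{n,w},M).$$
We choose the $\cM_w$ as follows.
\begin{itemize}
\item At each of the $p^n$ complex places, $\cM_w=0$ and $e_w=-2a$.
\item At a finite place $w\nmid pN^-$, take the unramified classes. Then
$e_w=0$.
\item At each of the $p^n$ places above $q\mid N^-$, take the preimage of
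$\Hun(K_q,A)$ under the surjection $H^1(K_q,M)\to H^1(K_q,A)[\varpi^a]$. The
kernel $H^0(K_q,A)/\varpi^a$ has the same length as $H^0(K_q,M)$, because
$H^0(K_q,A)$ is finite. So $e_w=t_f(q)$.
\item At $w\mid p$ in the ordinary case, take the image of
$H^1(K_{n,w},A'[\varpi^a])$. The local Euler characteristic formula gives
$e_w\geq a[K_{n,w}:\Qp]-3a$.
\item At $w\mid p$ in the supersingular case, the analogue of
\eqref{eq:descent} holds locally, and we take $\cL_w[\varpi^a]^{\Gamma_n}$. By
Lemma \ref{lem:ss}, $e_w=ap^n=a[K_{n,w}:\Qp]$.
\end{itemize}
The places above $p$ are bounded in number and their degrees add up to $2p^n$.
So they offset the complex places up to a bounded error, and
$\sum_we_w\geq tp^n-O(1)$. By our choices, \eqref{eq:descent} maps
$H^1_{\cM}(K_n,M)$ into $\Sel$. Hence
$$\len\,\Sel[\varpi^a]^{\Gamma_n}\geq tp^n-O(1).$$
On the other hand, $\Sel^\vee/\varpi^a$ has a finite filtration in which at
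most $\mu(\Sel)$ quotients are isomorphic to $k[[X]]$ and the others are
finite. Taking $\Gamma_n$-coinvariants gives
$$\len\,\Sel[\varpi^a]^{\Gamma_n}\leq\mu(\Sel)\,p^n+O(1).$$
Letting $n$ grow, we conclude that $\mu(\Sel)\geq t$.
\end{proof}

\end{document}
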